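\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
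\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\GIT}{/\!/}
\newcommand{\res}{\mathrm{rest}_{\g}}
\newcommand{\lrank}{\operatorname{loc.rank}}
\newcommand{\lrankmax}{\operatorname{loc.\overline{rank}}}
\newcommand{\Krank}{\operatorname{K.rank}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

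\begin{document}

\title{Cartan subalgebras and ranks of restricted representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reductive Lie algebra $\g$ act on an irreducible module $V$ over a larger algebra $\cA$ of countable dimension.
M.\ Kitagawa proved that the $\mathcal{Z}(\g)$-support of each vector of $V$ is a finite union of parallel affine subspaces modulo the Weyl group.
We extend this theorem to the support of the whole module when $\cA$ is noetherian, and to Casselman--Wallach globalizations of Harish-Chandra modules.

In the branching problem, we show that these subspaces give the largest components of the unitary spectrum, and we compute their directions from associated varieties.
This proves two conjectures of Kitagawa and answers his question on the comparison of ranks.
No sphericity, linearity or discrete decomposability is assumed.
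\end{abstract}

\section{Introduction}

Our aim is to strengthen the theorems of M.\ Kitagawa \cite{Ki} on the action of the center of $\cU(\g)$ on an irreducible module over a larger algebra, and to compute the Cartan subalgebras which they define.

Let $G$ be a connected complex reductive group with Lie algebra $\g$, Cartan subalgebra $\h$ and Weyl group $W$.
We identify the center $Z$ of $\cU(\g)$ with $S(\h)^W$ and write $q\colon\h^*\to\h^*/W$ for the projection.
The rank filtration of a $\g$-module $V$ is
\[
\cR_k(V)=\{v\in V:\dim\Var(\Ann_Z v)\le k\}.
\]
One calls $V\ne0$ \emph{equi-rank}, with $\lrank(V)=r$, if $\cR_{r-1}(V)=0$ and $\cR_r(V)=V$.

Let $(\cA,G)$ be a \emph{generalized pair}.
This means that $G$ acts rationally on the algebra $\cA$, and that an equivariant homomorphism $\cU(\g)\to\cA$ is given whose adjoint action is the differential of the $G$-action.
Let $R$ be the set of $\h$-weights of $\cA$ and $L$ the group generated by $R$.
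Our starting point is the following result.

\begin{fact}[{\cite[Theorems 1.1 and 1.2]{Ki}}]\label{fact:Ki}
Let $\cA$ have at most countable dimension and let $V$ be an irreducible $\cA$-module.
Then $V|_\g$ is equi-rank.
There are a subspace $\fa^*\subset\h^*$ spanned by elements of $L$ and $\lambda_0\in\h^*$ such that every $\Var(P)$, $P\in\Ass_Z V$, has the form $q(\fa^*+\lambda_0+\alpha)$ with $\alpha\in R$.
\end{fact}

The dual of $\fa^*$ is called the small Cartan subalgebra for $V$.
Fact \ref{fact:Ki} concerns one vector at a time.
Our first theorem treats the whole module.

\begin{theorem}\label{thm:A}
In Fact \ref{fact:Ki}, suppose that $\cA$ is left or right noetherian.
For any $\lambda_0\in q^{-1}(\Var(\Ann_Z V))$ there are a subspace $\fc^*\subset\h^*$ spanned by elements of $L$ and $\alpha_1,\dots,\alpha_l\in R$ such that
\[
\Var(\Ann_Z V)=\bigcup_{i=1}^l q(\fc^*+\lambda_0+\alpha_i).
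\]
The space $\fc^*$ contains a $W$-conjugate of $\fa^*$.
\end{theorem}

Thus $V|_\g$ has a Cartan subalgebra in the sense of \cite[Definition 3.29]{Ki}.
This applies to every irreducible module over a finite-dimensional Lie algebra $\tg\supset\g$ for which $(\cU(\tg),G)$ is a generalized pair.
In \cite[Theorems 1.4, 3.27 and 4.29]{Ki} the conclusion is obtained under a sphericity assumption, or under an assumption of finite generation over $\g$.
It can fail for finitely generated algebras that are not noetherian (Example \ref{ex:parabola}).

We turn to the branching problem, in the setting of \cite{Ki}.
Let $\widetilde G_\RR$ be connected and semisimple with finite center, $\theta$ a Cartan involution, and $G_\RR$ a connected $\theta$-stable reductive subgroup.
We assume that its complexified Lie algebra $\g$ belongs to a connected algebraic subgroup $G\subset\operatorname{Aut}(\tg)$.
Let $\tK$ and $K$ be the complexifications of $\widetilde G_\RR^\theta$ and $K_\RR=G_\RR^\theta$.
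For a continuous representation of $G_\RR$, the number $\lrankmax$ is the least $k$ such that the part $\cR_k$ of the $G_\RR$-smooth vectors is dense.
If also $\cR_{k-1}=0$, the representation is called equi-rank and $k$ is written $\lrank$.

Let $V$ be an irreducible $(\tg,\tK)$-module and put $r=\dim\fa^*$.
Its Casselman--Wallach globalization $V^\infty$ is in general neither algebraically irreducible nor of countable dimension.
We show that Fact \ref{fact:Ki} extends to it nevertheless.
We write $V(\tau)$ for the isotypic component of $\tau\in\widehat K$.

\begin{theorem}\label{thm:B}
The representation $V^\infty|_{G_\RR}$ is equi-rank, of rank $r$.
For every $\tau\in\widehat K$ with $V(\tau)\ne0$,
\[
\Ass_Z V^\infty(\tau)=\Ass_Z V(\tau).
\]
This set is finite, and $\Krank(V):=\dim\Var(\Ann_Z V(\tau))$ equals $r$.
\end{theorem}

The first assertion was known for $r\le1$, and for unitary representations under an additional affinity hypothesis \cite[Proposition 4.17 and Corollary 4.15]{Ki}.
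The last was known for unitarizable $V$ \cite[Theorem 4.14]{Ki}.

The varieties $\Var(P)$ were proposed in \cite{Ki} as a model for the largest components of the unitary spectrum.
The next theorem shows that the model is exact.
Real parts in $\h^*$ are taken with respect to the real span of $L$.
For an affine subspace $A\subset\h^*$ whose direction is spanned by elements of $L$, let $A_u$ be the set of $\lambda\in A$ with $\Re\lambda$ orthogonal to that direction.
It is a real affine form of $A$.

\begin{theorem}\label{thm:C}
Let $\cH$ be an irreducible unitary representation of $\widetilde G_\RR$ and $V=\cH_{\tK}$.
Let $\mathsf P$ be the projection-valued measure on $\h^*/W$ obtained from the irreducible decomposition of $\cH|_{G_\RR}$ by taking infinitesimal characters.
Then $\mathsf P$ is concentrated on $\bigcup_{P\in\Ass_Z V}\Var(P)$.
Conversely, if $P\in\Ass_ZV$ and $\Var(P)=q(A)$ with $A$ affine, then the image under $q$ of the Lebesgue measure of $A_u$ is absolutely continuous with respect to $\mathsf P$.
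In particular, $\lrankmax(\cH|_{G_\RR})=r$.
\end{theorem}

It remains to compute $\fa^*$ and $\fc^*$.
Let $\res\colon\tg^*\to\g^*$ and $\widetilde q\colon\g^*\to\h^*/W$ be the natural maps, and let $\AV$ stand for the associated variety.

\begin{theorem}\label{thm:D}
\begin{enumerate}
\item For an irreducible $(\tg,\tK)$-module $V$ and $0\ne v\in V$, we have $\AV(\cU(\g)v)=\overline{\res(\AV(V))}$. Consequently,
\[
q(\fa^*)=\overline{\widetilde q(\res(\AV(V)))},\qquad r=\dim\bigl(\overline{\res(\AV(V))}\GIT K\bigr).
\]
\item Let $V$ be any irreducible $\tg$-module and $\mathbb O\subset\tg^*$ the nilpotent orbit attached to its annihilator. Then $q(\fc^*)=\overline{\widetilde q(\res(\mathbb O))}$.
\end{enumerate}
\end{theorem}

Part 1 is \cite[Conjecture 4.26]{Ki}.
That conjecture is modelled on one of T.\ Kobayashi \cite[Conjecture 5.11]{Ko11} for discretely decomposable restrictions, cases of which are proved in \cite{Os,MO}.
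The inclusion $\supset$ is due to Kobayashi \cite{Ko98} and Kitagawa \cite[Theorem 1.3]{Ki}.
Kitagawa \cite{Ki26} has recently shown for linear groups that $r=0$ exactly when $\res(\AV(V))$ is nilpotent.
Part 2 proves the conjecture in the introduction of \cite{Ki} that $\fc^*$ agrees with the Cartan space of I.\ Losev \cite{Lo}.
We do not treat the Weyl groups whose existence is suggested there.

Together, the theorems settle the comparison problem of \cite[Section 4.3]{Ki}.

\begin{corollary}
For every irreducible $(\tg,\tK)$-module $V$,
\[
\lrank(V^\infty|_{G_\RR})=\lrank(V|_\g)=\Krank(V)=\dim\bigl(\overline{\res(\AV(V))}\GIT K\bigr).
\]
If $V$ has a unitary globalization $\cH$, this number is also $\lrankmax(\cH|_{G_\RR})$.
\end{corollary}

The plan is the following.
Section 2 collects known results.
In Section 3 we construct a semigroup of non-zero operators which translate infinitesimal characters, and deduce Theorem \ref{thm:A}.
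In Section 4 these operators produce exponentially decaying matrix coefficients, which give Theorems \ref{thm:B} and \ref{thm:C}.
Theorem \ref{thm:D} is proved at the end by means of relative $\cD$-modules.

\subsection*{Notation and convention}

Algebras and varieties are over $\CC$.
We put $S=S(\h)$ and $n=|W|$.
The maximal ideal of $Z$ at $q(\lambda)$ is $\fm_\lambda$.
The variety of an ideal $I$ is $\Var(I)$, and $M^I$ is the set of vectors of $M$ killed by $I$.
The empty set has dimension $-1$.

\section{Preliminary}

We record the results on infinitesimal characters that are needed later.

\subsection{Infinitesimal character}

Regard $Z\otimes Z$ as a ring of polynomials in $(\lambda,\lambda')\in\h^*\times\h^*$.
It acts on $\cA$, the first factor from the left and the second from the right.

\begin{fact}[Kostant \cite{Kos}; see the proof of {\cite[Theorem 7.133]{KV}}]\label{fact:Kostant}
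Let $F\subset\cA$ be a finite-dimensional $G$-submodule and $\Pi$ its set of weights.
For each $z\in Z$, the space $F$ is killed by
\[
\prod_{\mu\in\Pi}\bigl(z(\lambda)-z(\lambda'+\mu)\bigr)\quad\text{and}\quad\prod_{\mu\in\Pi}\bigl(z(\lambda')-z(\lambda-\mu)\bigr).
\]
\end{fact}

Indeed, the first element kills the tensor product of $F$ with a generic Verma module.
It therefore kills the bimodule $F\otimes\cU(\g)$, which maps to $\cA$.
The second identity is the first one for the opposite algebra.

\begin{lemma}[cf.\ {\cite[Lemma 3.15]{Ki}}]\label{lem:quot}
Let $M$ be a $Z$-module of at most countable dimension.
Suppose that $M$ is an irreducible module as in Fact \ref{fact:Ki}, or that a minimal prime over $\Ann_ZM$ belongs to $\Ass_ZM$.
Then $M\ne\fm_\lambda M$ for some $\lambda$.
\end{lemma}

\begin{proof}
There is a prime $P$ with $M_P\ne PM_P$.
In the first case this is \cite[Lemma 3.24]{Ki}.
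In the second case the given prime acts nilpotently on $M_P\ne0$.
The torsion-free quotient of the $Z/P$-module $M/PM$ is non-zero, and becomes free after countably many non-zero elements are inverted.
Choose $q(\lambda)\in\Var(P)$ outside their zeros.
\end{proof}

\subsection{Multipliers}\label{sub:mult}

Let $G_\RR$ be as in the introduction; it is in the Harish-Chandra class.
Take for $\h$ the complexification of a maximally split $\theta$-stable Cartan subalgebra $\h_\RR$, and put $\h_c=\h_\RR^{-\theta}\oplus\sqrt{-1}\h_\RR^\theta$.
The real span of $L$ is $\h_c^*$.
Norms, and the complex bilinear form $(\cdot,\cdot)$ on $\h^*$, are defined by the Killing form of $\tg$.

Put $\lambda^\dagger=\theta(\Re\lambda-\sqrt{-1}\Im\lambda)$, and call $\lambda$ \emph{Hermitian} if $\lambda^\dagger\in W\lambda$.
The infinitesimal character $\lambda_\sigma$ of an irreducible unitary representation $\sigma$ is Hermitian, since $\lambda_\sigma^\dagger$ belongs to the Hermitian dual.

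\begin{fact}[{\cite[Lemma 4.12]{Ki}}]\label{fact:bound}
For $\tau\in\widehat K$ there is $C_\tau$ such that $|\Re\lambda_\sigma|\le C_\tau$ for all irreducible unitary $\sigma$ containing $\tau$.
\end{fact}

Let $\mathscr H$ be the convolution algebra of left and right $K_\RR$-finite functions in $C_c^\infty(G_\RR)$.
We say that $f$ has radius $\le N$ if it is supported in $K_\RR\exp\{\xi\in\g_\RR^{-\theta}:|\xi|\le N\}$.
Let $\cP_\rho$ be the space of $W$-invariant entire functions on $\h^*$ which are $O((1+|\lambda|)^me^{\rho|\Re\lambda|})$ for some $m$.
These are the Laplace transforms of the invariant distributions supported in the ball of radius $\rho$ in $\h_c$.
Put $\cP=\bigcup_\rho\cP_\rho$.

\begin{fact}[Arthur {\cite[Theorem III.4.2]{Ar}}; see also \cite{De}]\label{fact:Arthur}
Let $F\in\cP_\rho$, and let $f\in\mathscr H$ have radius $\le N$.
There is a unique $f_F\in\mathscr H$ with $\sigma(f_F)=F(\lambda_\sigma)\sigma(f)$ for all irreducible admissible $\sigma$.
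It has radius $\le N+\rho$.
\end{fact}

\section{General theory}

Throughout this section, $(\cA,G)$ is a generalized pair, $\cA'\subset\cA$ is a left or right noetherian subalgebra containing the image of $Z$, and $M$ is an irreducible $\cA'$-module.
Subalgebras are allowed so that isotypic components can be treated later.
Put
\[
\cB=\cA'/\Ann_{\cA'}M,\qquad J=\Ann_ZM,\qquad X=q^{-1}(\Var(J)),\qquad k=\dim X.
\]

The decomposition used below is akin to the theory of Harish-Chandra subalgebras \cite{DFO}.
Lemma \ref{lem:pure} follows the pattern of Joseph and Small \cite{JS}, and Lemma \ref{lem:semigroup} replaces the graded Goldie theorem \cite{GS} in our situation.

\subsection{Homogeneous elements}

The $Z$-module $S$ is free of rank $n$.
A basis gives a homomorphism $S\to\Mat_n(Z)$ that sends $Z$ to scalar matrices.
We obtain a homomorphism
\[
S\longrightarrow\cC:=\Mat_n(\cB)
\]
with kernel $JS$.
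The ring $\cC$ is prime and noetherian on one side.
By Goldie's theorem, $\cC\subset\End(\mathbb V)$ for a finite-dimensional vector space $\mathbb V$ over a division ring.
Kernels, images and ranks of elements of $\cC$ refer to $\mathbb V$.

For $b\in\cC$, let $\supp(b)\subset X\times X$ be the support of the $S\otimes S$-module $SbS$.
We regard it as a relation on $\h^*$.

\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item $\supp(b)$ lies in a finite union of graphs $\{(w(\lambda+\mu),\lambda):\lambda\in\h^*\}$ with $w\in W$, $\mu\in R$.
The left annihilator of $b$ in $S$ defines the first projection of $\supp(b)$, which has the same dimension as $\supp(b)$.
\item $\supp(bb')\subset\supp(b)\circ\supp(b')$.
The analogous inclusion holds for the $S$-support of $\psi b$, where $\psi$ lies in a right $\cC$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact \ref{fact:Kostant} to a module $F$ containing lifts of the entries of $b$.
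If $(\lambda,\lambda')\in\supp(b)$, each $z$ satisfies $z(\lambda)=z(\lambda'+\mu)$ for some $\mu\in\Pi$.
One $\mu$ works for all $z$, because $Z$ is not a finite union of proper subspaces.
So $\lambda\in W(\lambda'+\mu)$.
Both projections are therefore finite on $\supp(b)$, and $SbS$ is finitely generated on either side.
This gives 1.

The module $SbS\otimes_SSb'S$ is finitely generated over $S^{\otimes3}$.
It is supported on the fiber product of the two supports, which is finite over the two outer variables.
It maps to $\cC$ by multiplication, and the first inclusion in 2 follows.
For the second use $\psi S\otimes_SSbS$.
\end{proof}

\begin{lemma}\label{lem:pure}
For $b\ne0$, every irreducible component of $\supp(b)$ has dimension $k$ and is the support of an element of $SbS$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:supp}, $\mathcal T=\{b:\dim\supp(b)<k\}$ is a two-sided ideal.
Choose finitely many elements of $\mathcal T$ whose images span $\mathcal T\mathbb V$.
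They are killed on the left by an ideal $I\subset S$ with $\dim\Var(I)<k$, so $I\mathcal T=0$.
The image of $I$ in the prime ring $\cC$ is non-zero, whence $\mathcal T=0$.
Finally, minimal primes of the module $SbS$ are associated primes.
\end{proof}

Taking $b=1$, we see that all components of $X$ have dimension $k$.

\begin{definition}
An element $b\in\cC$ is \emph{homogeneous} if $b\ne0$ and $\supp(b)$ is irreducible.
Then $\supp(b)=\{([b]\lambda,\lambda):\lambda\in A\}$ for a bijection $[b]\colon A\to A'$ between components of $X$, of the form $\lambda\mapsto w(\lambda+\mu)$ with $w\in W$ and $\mu\in R$.
\end{definition}

If $b,b'$ are homogeneous and $bb'\ne0$, Lemmas \ref{lem:supp} and \ref{lem:pure} show that $[b]$ and $[b']$ are composable, that $bb'$ is homogeneous, and that $[bb']=[b]\circ[b']$.
Each component $A$ has a homogeneous element $s_A$ with $[s_A]=\mathrm{id}_A$, by Lemma \ref{lem:pure} for $b=1$.

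\begin{lemma}\label{lem:prime}
For non-zero $a,c\in\cC$ there is a homogeneous $x$ with $axc\ne0$.
\end{lemma}

\begin{proof}
Choose $b$ with $abc\ne0$.
Let $N\subset SbS$ be the sub-bimodule spanned by the homogeneous elements.
It contains all elements killed by a power of a minimal prime of $SbS$.
Hence $SbS/N$ has support of dimension $<k$, and so has $SaS\otimes_S(SbS/N)$.
If $aNc=0$, then $a'\otimes b'\mapsto a'b'c$ is a well-defined left $S$-linear map on this tensor product.
The left annihilator of $abc$ would then define a variety of dimension $<k$, contrary to Lemma \ref{lem:pure}.
\end{proof}

\begin{lemma}\label{lem:semigroup}
Let $A$ be a component of $X$.
There is a non-empty multiplicatively closed set $\Sigma$ of homogeneous elements with the following properties.
\begin{enumerate}
\item For $c\in\Sigma$, the map $[c]\colon A\to A$ is the translation by an element $\deg c\in L$.
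\item There are finite sets $\Phi,\Phi'$ of homogeneous elements such that $\Phi c\Phi'$ meets $\Sigma$ for every homogeneous $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a homogeneous element $e_0$ of minimal rank.
By Lemma \ref{lem:prime} we may replace it by a non-zero product $s_Axe_0x's_A$, so that $[e_0]$ maps $A$ to $A$.
Choose a homogeneous $x''$ with $e_0x''e_0\ne0$, and put $e=e_0x''$.
The elements $e_0$, $e$ and $ee_0$ have the same rank.
Hence $\mathbb V=\Ker e\oplus e\mathbb V$.

Let $\Sigma_1$ be the set of non-zero elements $exe$ with $x$ homogeneous.
It contains $e^3$.
By minimality, each of its elements has the same kernel and image as $e$.
So $\Sigma_1$ is closed under multiplication.

Let $\Gamma$ be the group of bijections of $A$ induced by its stabilizer in $L\rtimes W$.
The translations by elements of $L$ preserving $A$ form a normal subgroup $\Gamma_0$ of finite index.
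Put $\Sigma=\{c\in\Sigma_1:[c]\in\Gamma_0\}$.
The image of the semigroup $\Sigma_1$ in $\Gamma/\Gamma_0$ is a subgroup.
Hence there is a finite set $\Phi_0\subset\Sigma_1$ such that $\Phi_0c$ meets $\Sigma$ for all $c\in\Sigma_1$.

Choose finitely many homogeneous $x_i$ and $x'_j$ with
\[
\bigcap_i\Ker(ex_i)=\bigcap_x\Ker(ex),\qquad\sum_jx'_je\mathbb V=\sum_xxe\mathbb V,
\]
where $x$ runs over all homogeneous elements.
If $c$ is homogeneous, Lemma \ref{lem:prime} gives first $ex_ic\ne0$ for some $i$, and then $ex_icx'_je\ne0$ for some $j$.
The latter element lies in $\Sigma_1$.
We take for $\Phi$ and $\Phi'$ the non-zero elements of $\bigcup_i\Phi_0ex_i$ and of $\{x'_je\}_j$.
\end{proof}

\subsection{Cartan subalgebra}

We now show that the degrees of $\Sigma$ account for all directions of $A$.

\begin{theorem}\label{thm:span}
Suppose that $M\ne\fm_\lambda M$ for some $\lambda$.
Let $A$ and $\Sigma$ be as in Lemma \ref{lem:semigroup}.
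Then $A$ is a translate of the span $\fc^*$ of $\deg\Sigma$.
Every component of $X$ is of the form $w(A+\mu)$ with $w\in W$, $\mu\in R$.
\end{theorem}

\begin{proof}
Take a non-zero functional $\varphi$ on $M$ that vanishes on $\fm_\lambda M$, and consider the right module $\varphi\cB\subset M^*$.
It is faithful, because $M$ is faithful and irreducible.
By Fact \ref{fact:Kostant}, for each $b\in\cB$ there is a finite set $\Pi$ such that
\[
\varphi b\prod_{\mu\in\Pi}\bigl(z-z(\lambda-\mu)\bigr)=0\qquad(z\in Z).
\]
So $Z$ acts locally finitely on $\varphi\cB$.
Let $\Omega\subset q(X)$ be the set of its eigenvalues.

For $\chi\in\Omega$, at most $n$ elements $\mu\in\Pi$ satisfy $q(\lambda-\mu)=\chi$.
Suppose that $z$ vanishes at $\chi$, but at none of the other points $q(\lambda-\mu)$.
Then $z^n$ kills the $\chi$-primary component of $\varphi b$.
By continuity this holds for every $z$ vanishing at $\chi$.
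Consequently, if $z$ vanishes on $\Omega$, then $z^n$ kills $\varphi\cB$ and lies in $J$.
It follows that $q^{-1}(\Omega)$ is Zariski dense in $X$.

Let $\lambda'\in q^{-1}(\Omega)$.
The right $\cC$-module $(\varphi\cB)^n$ contains a copy of the $S$-module $(S/\fm_{\lambda'}S)^*$, and hence an eigenvector with eigenvalue $\lambda'$.
It is generated by $(\varphi,0,\dots,0)$, whose $S$-support lies in $W\lambda$.
By Lemmas \ref{lem:supp} and \ref{lem:pure}, there are a homogeneous $c$ and $w\in W$ with $[c]\lambda'=w\lambda$.
Choose $a\in\Phi$ and $a'\in\Phi'$ with $aca'\in\Sigma$.
Then
\[
\lambda'=[a']\bigl([a](w\lambda)-\deg(aca')\bigr).
\]
There are finitely many choices of $a,a',w$.
So $q^{-1}(\Omega)$ lies in a finite union of affine subspaces of dimension $\dim\fc^*$, and $k\le\dim\fc^*$.

On the other hand, $A$ is closed and stable under translation by $\deg\Sigma$, so $A+\fc^*=A$.
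Since $A$ is irreducible of dimension $k$, it is a translate of $\fc^*$.
For another component $A'$, Lemma \ref{lem:prime} gives a homogeneous $x$ with $s_{A'}xs_A\ne0$.
Then $A'=[x]A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:quot}, Theorem \ref{thm:span} applies to $\cA'=\cA$ and $M=V$.
Take for $A$ a component through $\lambda_0$.
The last assertion holds because some component of $X$ contains a translate of $\fa^*$.
\end{proof}

\begin{example}\label{ex:parabola}
Let $G=(\CC^\times)^3$ and $\Omega=(\ZZ^2\times\{0\})\cup\{(m,m^2,1):m\in\ZZ\}$.
Let $V$ have a basis of vectors $v_\mu$ of weight $\mu\in\Omega$, and put $v_\mu=0$ for $\mu\notin\Omega$.
Let $\cA\subset\End V$ be generated by $\h$ and the six operators $v_\mu\mapsto v_{\mu\pm e_i}$.
Then $\cA$ is finitely generated and $V$ is irreducible.
However, $\Var(\Ann_ZV)=\overline\Omega$ is the disjoint union of a plane and a parabola.
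\end{example}

\section{Branching problem}

Let $V$ be an irreducible $(\tg,\tK)$-module and $r=\lrank(V|_\g)$.
We fix a Hilbert globalization $(\pi,\cH)$, so that $V^\infty=\cH^\infty$, and keep the notation of Subsection \ref{sub:mult}.

\subsection{Isotypic component}

Fix $\tau\in\widehat K$ with $V(\tau)\ne0$, and put $J=\Ann_ZV(\tau)$.
We first bring $V(\tau)$ into the setting of Section 3.

\begin{fact}[Luna \cite{Lu}]\label{fact:Luna}
Let a reductive group $G'$ act on an affine variety $Y$, and let $H\subset G'$ be a reductive subgroup.
Then $Y^H\GIT N_{G'}(H)\to Y\GIT G'$ is finite.
\end{fact}

\begin{proposition}\label{prop:finite}
$V(\tau)$ is finitely generated over $\cU(\tg)^G$.
The set $\Ass_ZV(\tau)$ is the set of minimal primes over $J$, and $\dim\Var(J)=r$.
\end{proposition}

\begin{proof}
Apply Fact \ref{fact:Luna} to $Y=\tg^*$, $H=\{1,-\theta\}$ and $G'=GH\subset\mathrm{GL}(Y)$.
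Here $Y^H=\widetilde{\mathfrak k}^\perp$, and $N_{G'}(H)$ has Lie algebra $\mathfrak k$.
So $\cO(\widetilde{\mathfrak k}^\perp)^K$ is finite over $S(\tg)^G$.
For a $\tK$-stable good filtration, $\gr V$ is a finitely generated equivariant $\cO(\widetilde{\mathfrak k}^\perp)$-module.
By Hilbert's theorem, $(\gr V)(\tau)$ is finite over the $K$-invariants, hence over $S(\tg)^G=\gr\cU(\tg)^G$.
This proves the first assertion.

Let $v_1,\dots,v_l$ be generators.
Since $Z$ commutes with $\cU(\tg)^G$, the module $Z/J$ embeds in $\bigoplus_iZv_i$.
Thus the minimal primes over $J$ belong to $\Ass_ZV(\tau)$ and have dimension $r$.
Conversely, an associated prime contains $J$ and has dimension $r$, so it is minimal.
\end{proof}

We apply Section 3 to the noetherian algebra $\cA'=\cU(\tg)^K$ and to $M=\Hom_K(\tau,V)$.
This module is irreducible, by the Jacobson density theorem and averaging over $K$.
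We have $k=r$, and Theorem \ref{thm:span} is available by Lemma \ref{lem:quot}.

Let $U$ be the $\tau^*$-isotypic component of $(\cH^*)_{\tK}$.
It is a right $\cA'$-module with $\langle bv,u\rangle=\langle v,ub\rangle$.
It pairs non-degenerately with $V(\tau)$ and separates the points of $V^\infty(\tau)$.
Hence $U$ and $V^\infty(\tau)$ are $\cB$-modules, and $U$ is faithful.

\begin{lemma}\label{lem:faithful}
Every non-zero $\cB$-submodule of $V^\infty(\tau)$ is faithful.
\end{lemma}

\begin{proof}
Like $V(\tau)$, the module $U$ is a sum of copies of one irreducible module.
So $U\mathcal I=U$ for each non-zero two-sided ideal $\mathcal I\subset\cB$.
A vector killed by $\mathcal I$ is orthogonal to $U$, and thus zero.
\end{proof}

\subsection{Smooth vectors}

We integrate the action of $\h\subset\cC$ and estimate the resulting matrix coefficients.

Let $\mathscr H_\tau=e_\tau*\mathscr H$, where $e_\tau$ is the idempotent measure on $K_\RR$ belonging to $\tau$.
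The operators $\pi(f)$, $f\in\mathscr H_\tau$, have no common kernel on $\cH(\tau)$.
Let $E\subset V^\infty(\tau)$ be the span of the vectors $\pi(f)v$ with $f\in\mathscr H_\tau$ and $v\in V^\infty$.
This is a $\cB$-submodule.
Indeed, for $b\in\cA'$ write $\Ad(g^{-1})b=\sum_jm_j(g)b_j$ with linearly independent $b_j$.
Then $fm_j\in\mathscr H_\tau$ and $b\pi(f)v=\sum_j\pi(fm_j)b_jv$.

We let $F\in\cP$ act on $E$ by $F\pi(f)v=\pi(f_F)v$.
Since $f'*f_F=f'_F*f$, we have
\begin{equation}\label{eq:transpose}
\pi(f')Fv=\pi(f'_F)v\qquad(f'\in\mathscr H_\tau,\ v\in E).
\end{equation}
This shows that the action is well defined.
It extends the action of $Z$.
Any power $(1+|\lambda|)^m$ is bounded by a finite sum $\sum_j|z_j(\lambda)|$ with $z_j\in Z$.
The Plancherel formula and Fact \ref{fact:bound} therefore give
\begin{equation}\label{eq:L2}
\|f_F\|_{L^2}\le C(f,m)\sup_{|\Re\lambda|\le C_\tau}(1+|\lambda|)^{-m}|F(\lambda)|\qquad(f\in\mathscr H_\tau).
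\end{equation}

Regard $x\in\h_c$ as an element of $\Mat_n(Z)$, that is, as a matrix-valued $W$-invariant polynomial on $\h^*$.
Let $T_x$ be its exponential.
The eigenvalues of $x$ at $\lambda$ are the numbers $(w\lambda)(x)$.
If the eigenvalues of an $n\times n$ matrix $N$ have real part $\le a$, Newton interpolation gives $\|e^N\|\le e^a\sum_{j<n}(2\|N\|)^j$.
Hence, for suitable $C$ and $m$,
\begin{equation}\label{eq:exp}
\|T_x(\lambda)\|\le C(1+|x|)^n(1+|\lambda|)^me^{|x||\Re\lambda|}.
\end{equation}
So $T_x\in\Mat_n(\cP_{|x|})$ acts on $E^n$.
It commutes with $S$, and $T_{x+y}=T_xT_y$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item There is $d_0$ such that $\|T_xv\|_{\cH^n}=O(e^{d_0|x|})$ for every $v\in E^n$. The number $d_0$ does not depend on $v$.
\item The map $x\mapsto T_xv\in(V^\infty)^n$ is smooth, and $\partial(s)T_xv=T_xsv$ for $s\in S$. Here $\partial(s)$ is the constant coefficient operator on $\h_c$ given by $s$.
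\item Let $\Sigma$ be as in Lemma \ref{lem:semigroup}, and let $c\in\Sigma$ have degree $\mu$.
Then $c(x):=e^{\ad x}c$ is $e^{\mu(x)}$ times a polynomial in $x$ with coefficients in $\cC$, and $T_xc=c(x)T_x$, $cT_x=T_xc(-x)$ on $E^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\mathscr H_\tau$ have radius $\le N$, and let $F$ be an entry of $T_x$.
Then $f_F$ has radius $\le N+|x|$.
By \eqref{eq:L2} and \eqref{eq:exp}, its $L^2$-norm is $O(e^{(C_\tau+1)|x|})$.
Both $\|\pi(g)\|$ and the volume grow at most exponentially with the radius.
The Cauchy--Schwarz inequality gives 1.

By Taylor's formula, \eqref{eq:L2} and \eqref{eq:exp}, the function $f_F$ depends differentiably on $x$ in $L^2$.
Its support is locally bounded.
For each compact set, $f\mapsto\pi(f)v$ is continuous from the $L^2$-functions on that set to $V^\infty$.
This proves 2 for $s\in\h_c$, and the general case follows by induction.
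By \eqref{eq:transpose}, it also shows that $\pi(f')T_x$ extends to a bounded operator on $\cH^n$ which is norm differentiable in $x$.

The polynomial $x\otimes1-1\otimes x-\mu(x)$ vanishes on $\supp(c)$.
So the commuting operators $\ad x-\mu(x)$ are nilpotent on $ScS$, and $c(x)$ has the stated form.
Let $c'$ lie in the finite-dimensional $\ad\h$-module generated by $c$, and put $c'(x)=e^{\ad x}c'$.
The Leibniz rule gives
\[
\frac{d}{dt}\,\pi(f')T_{-tx}\,c'(tx)\,T_{tx}v=0\qquad(f'\in\mathscr H_\tau,\ v\in E^n).
\]
Thus $T_xc'=c'(x)T_x$.
Take $c'=c$ and $c'=c(-x)$.
\end{proof}

Suppose that $r\ge1$.
Fix $P\in\Ass_ZV(\tau)$ and a component $A$ of $q^{-1}(\Var(P))$.
It is a component of $X$ by Proposition \ref{prop:finite}.
After conjugating $\fa^*$ by $W$, we may assume that $A$ has direction $\fa^*$.
Put $\fa_c^*=\fa^*\cap\h_c^*$, and let $\fa_c\subset\h_c$ correspond to it under the inner product.
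Let $\Sigma$ be the semigroup attached to $A$.

\begin{proposition}\label{prop:decay}
There are $b,b'\in\Sigma$ such that, for all $v\in E^n$, $u\in U^n$ and $s\in S$, the function
\[
\phi_s(x)=\langle b'T_xsbv,u\rangle
\]
is $O(e^{-|x|})$ on $\fa_c$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:span}, there are $c_1,\dots,c_r\in\Sigma$ whose degrees form a basis of $\fa_c^*$.
Put $\nu_j=\deg c_1+\dots+\deg c_j$ and
\[
b=c_1^N\cdots c_r^N,\qquad b'=c_r^N\cdots c_1^N.
\]
Use Lemma \ref{lem:T}(3) to move $T_x$ to the right past $sc_1^N\cdots c_j^N$, or to the left past $c_j^N\cdots c_1^N$.
Then transfer to $u$ all factors standing to the left of $T_x$.
For either sign, this writes $\phi_s(x)$ as a finite sum of terms
\[
e^{\pm N\nu_j(x)}p(x)\langle T_xv',u'\rangle,
\]
where $p$ is a polynomial, $v'\in E^n$ and $u'\in U^n\subset(\cH^*)^n$.
By Lemma \ref{lem:T}(1),
\[
|\phi_s(x)|\le C\exp\Bigl((d_0+1)|x|-N\max_j|\nu_j(x)|\Bigr).
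\]
The maximum is a norm on $\fa_c$, and $d_0$ is independent of $N,v,u,s$.
It suffices to take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We claim that $\cR_{r-1}(V^\infty)=0$.
This is trivial for $r=0$.
Let $r\ge1$, and suppose that the claim fails.
Since $Z$ commutes with $G_\RR$, the space $E'=E\cap\cR_{r-1}(V^\infty)$ is non-zero for some $\tau$.
The rank filtration is $\cU(\tg)$-stable \cite[Theorem 3.20]{Ki}, so $E'$ is a $\cB$-module.
By Lemma \ref{lem:faithful}, $(E')^n$ is a faithful $\cC$-module.

Take $b,b'$ from Proposition \ref{prop:decay}.
The product $b'b$ lies in $\Sigma$, so it is non-zero.
We can therefore choose $v\in(E')^n$ and $u\in U^n$ with $\phi_1(0)\ne0$.
The annihilator of $bv\in(E')^n$ in $S$ defines a variety of dimension $<r$.
It thus contains a non-zero element $s$ of the polynomial ring $S(\fa_c\otimes\CC)$ in $r$ variables.
Then $\partial(s)\phi_1=0$ on $\fa_c$.
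But $\phi_1$ is a Schwartz function on $\fa_c$, so its Fourier transform vanishes.
This contradicts $\phi_1(0)\ne0$ and proves the claim.

Since $V\subset\cR_r(V^\infty)$ is dense, $V^\infty|_{G_\RR}$ is equi-rank of rank $r$.
An associated prime of $V^\infty(\tau)$ contains $J$ and has dimension $\ge r$, so it is minimal over $J$.
Proposition \ref{prop:finite} gives the remaining assertions.
\end{proof}

\subsection{Unitary representation}

Now let $\cH$ be unitary.
The decay obtained above will produce a spectral measure with a real analytic density.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The spectral measure of a $G_\RR$-smooth vector $v$ is concentrated on $\Var(\Ann_Zv)$.
As $V$ is dense, this proves the first assertion.
It also proves the theorem when $r=0$.
Let $r\ge1$, choose $\tau$ with $P\in\Ass_ZV(\tau)$, and retain the notation of Proposition \ref{prop:decay}.
Let $\lambda_1$ be the point of $A$ that vanishes on $\fa_c$, so that $A_u=\lambda_1+\sqrt{-1}\fa_c^*$.

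\emph{Step 1: a matrix coefficient.}
By Lemma \ref{lem:faithful}, we can choose $v\in E^n$ and $u\in U^n$ with $\phi_1(0)\ne0$.
Let $\mathfrak p\subset S$ be the ideal of $A$.
A power of $\mathfrak p$ kills $b$ on the left, and so lies in the proper ideal $\{s\in S:\phi_s\equiv0\text{ on }\h_c\}$.
Hence there is $s$ such that $\phi_s\not\equiv0$ and $\partial(\mathfrak p)\phi_s=0$.
For $y\in\h_c$ orthogonal to $\fa_c$ we have $y-\lambda_1(y)\in\mathfrak p$, so $\phi_s(x+y)=e^{\lambda_1(y)}\phi_s(x)$.

Choose $x_0\in\fa_c$ with $\phi_s(x_0)\ne0$, and put $v'=T_{x_0}sbv$ and $u'=ub'$.
Proposition \ref{prop:decay} and Fourier inversion on $\fa_c$ give
\begin{equation}\label{eq:density}
\langle T_xv',u'\rangle=\int_{A_u}e^{\lambda(x)}h(\lambda)\,d\lambda\qquad(x\in\h_c),
\end{equation}
where $h$ is a real analytic Schwartz function with $\int h\ne0$.

Consider the complex measure $\nu=\sum_{i=1}^n\langle\mathsf P(\cdot)v'_i,u'_i\rangle$.
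A power of $P$ kills $v'$.
So $\nu$ is concentrated on the image of the set $A'$ of Hermitian $\lambda\in A$ with $|\Re\lambda|\le C_\tau$.
By construction, $F\in\cP$ acts on $E$ as $\int F\,d\mathsf P$.
Moreover, $\sum_wT_{wx}$ is the scalar matrix $\sum_we^{\lambda(wx)}$, as one sees by diagonalizing at regular $\lambda$.
Thus \eqref{eq:density} yields
\begin{equation}\label{eq:test}
\int F\,d\nu=\int_{A_u}Fh\,d\lambda
\end{equation}
for $F(\lambda)=\sum_we^{\lambda(wx)}$.

Let $\mathcal G$ be the algebra spanned by the functions $p(\lambda)e^{t(\lambda-\xi,\lambda-\xi)}$ with $p\in S$, $t>0$ and $\xi\in\h^*$.
Each of them is the Laplace transform of a function on $\h_c$ with Gaussian decay.
By Fubini's theorem, \eqref{eq:test} holds for all $F\in\mathcal G^W$.

The stabilizer $W_A$ of $A$ in $W$ preserves $A_u$ and its Lebesgue measure.
Put $h^\natural=\sum_{w\in W_A}h\circ w$.
This function is real analytic with non-zero integral, so it is non-zero almost everywhere.

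\emph{Step 2: all points of $A_u$ are Hermitian.}
If $\lambda\in A$ is Hermitian, some orthogonal map $\omega\in-W\theta$ satisfies $\omega\Re\lambda=-\Re\lambda$ and $\omega\Im\lambda=\Im\lambda$.
Suppose that $\omega$ fixes $\Im A$ pointwise.
Then $\Re\lambda\perp\fa_c^*$, and $A_u=\Re\lambda+\sqrt{-1}\Im A$ consists of Hermitian points.

Assume that the assertion of Step 2 is false.
Then $W\cdot\Im A'$ lies in a finite union $B$ of real affine subspaces of dimension $<r$.
Take $p\in S$ vanishing on every $wA\ne A$, but not identically on $A$.
Choose $\xi\in A_u$ with
\[
p(\xi)h^\natural(\xi)\ne0,\qquad\operatorname{dist}(\Im\xi,B)>C_\tau+|\Re\lambda_1|+1,
\]
and put $F_t(\lambda)=\sum_wp(w\lambda)e^{t(w\lambda-\xi,w\lambda-\xi)}$.
For $\lambda\in A'$ we have $\Re(w\lambda-\xi,w\lambda-\xi)\le-1$.
Hence $\int F_t\,d\nu=O(e^{-t})$ as $t\to\infty$.
On the other hand,
\[
\int_{A_u}F_th\,d\lambda=\int_{A_u}e^{-t|\lambda-\xi|^2}p(\lambda)h^\natural(\lambda)\,d\lambda
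\]
is asymptotic to a non-zero multiple of $t^{-r/2}$.
This contradicts \eqref{eq:test}.

\emph{Step 3: conclusion.}
Both measures in \eqref{eq:test} now live on the locally compact space
\[
q\bigl(\{\lambda\text{ Hermitian}:|\Re\lambda|\le C_\tau+|\Re\lambda_1|\}\bigr).
\]
On this space the functions of $\mathcal G^W$ vanish at infinity, separate points and have no common zero.
They are closed under complex conjugation, which is given there by $F(\lambda)\mapsto\overline{F(\lambda^\dagger)}$.
By the Stone--Weierstrass theorem,
\[
\nu=q_*(h\,d\lambda)=|W_A|^{-1}q_*(h^\natural d\lambda).
\]
Outside a null set, the fibers of $q$ on $A_u$ are $W_A$-orbits.
So $|\nu|$ is equivalent to $q_*(d\lambda)$.
As $|\nu|$ vanishes on $\mathsf P$-null sets, the second assertion follows.

Finally, $\lrankmax(\cH|_{G_\RR})\le r$ because $V$ is dense.
If the inequality were strict, then by separability $\mathsf P$ would be concentrated on countably many subvarieties of dimension $<r$.
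Their preimages in $A_u$ are Lebesgue null, which contradicts the second assertion.
\end{proof}

\subsection{Associated variety}

The notation for varieties in this subsection is independent of the preceding ones.
We use standard properties of algebraic $\cD$-modules \cite{HTT} and two further results.

\begin{fact}[Weak toroidalization, \cite{AK} and {\cite[Theorem 1.1]{ADK}}]\label{fact:toroidal}
Let $\overline Q\to B$ be a dominant morphism of irreducible varieties and $Q\subset\overline Q$ a dense open set.
There are proper birational maps $Q'\to\overline Q$ and $B'\to B$ from smooth varieties, simple normal crossing divisors $\partial Q'$ and $\partial B'$, and a compatible toroidal morphism $f\colon Q'\to B'$, such that $Q'\setminus\partial Q'$ maps isomorphically onto an open subset of $Q$.
In particular, $f^{-1}(\partial B')\subset\partial Q'$, and $f^*\Omega^1_{B'}(\log)$ is a subbundle of $\Omega^1_{Q'}(\log)$.
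\end{fact}

\begin{fact}[Gabber; see {\cite[Appendix IV]{Bj}}]\label{fact:Gabber}
Consider a positively filtered algebra whose associated graded algebra is the coordinate ring of a smooth irreducible affine variety.
If all non-zero submodules of a finitely generated module have characteristic varieties of the same dimension, then its characteristic variety is equidimensional.
\end{fact}

A coherent $\cD_Y\boxtimes\cO_X$-module $\cN$ has a relative characteristic variety $\Ch(\cN)\subset T^*Y\times X$.
The next proposition is a variant of the estimate of C.\ Sabbah \cite[Th\'eor\`eme 3.2]{Sa}; see also his appendix to \cite{Wu}.
We prove the algebraic form that we need.

\begin{proposition}\label{prop:relative}
Let $Y$ and $X$ be smooth irreducible varieties, with $Y$ affine.
Let $\cM$ be a simple regular holonomic $\cD_{Y\times X}$-module, and $C\subset T^*Y$ a closed cone containing the projection of $\Ch(\cM)$.
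Then $\Ch(\cN)\subset C\times X$ for every coherent $\cD_Y\boxtimes\cO_X$-submodule $\cN\subset\cM$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine and $\cN\ne0$.
Let $B$ be the closure of the image in $X$ of the support of $\cM$.
It is irreducible.
Let $I$ be its ideal, and put $m=\dim Y$, $d=\dim B$ and $\kappa=\CC(B)$.
A power of $I$ kills $\cN$.
Multiplication by generators of $I^j$ embeds $\cN^{I^{j+1}}/\cN^{I^j}$ in a finite sum of copies of $\cN^I$.
So we may assume $I\cN=0$.

\emph{Step 1: the generic part.}
Since $\cM$ is simple, it embeds in $\cM[1/\delta]$ for every $\delta\in\cO(X)\setminus I$.
Choose $\delta$ so that $B^0=B\cap\{\delta\ne0\}$ is cut out by part of a coordinate system.
By Kashiwara's equivalence, $\cM^0=\cM[1/\delta]^I$ is a simple regular holonomic module on $Y\times B^0$.
It contains $\cN$, and $\Ch(\cM^0)$ projects into $C$.

The covectors of $\Ch(\cM^0)$ with zero $Y$-component have conic isotropic image in $T^*B^0$.
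After shrinking $B^0$, this image lies in the zero section.
Then $\Ch(\cM^0)$ is finite over $T^*Y\times B^0$, so a good filtration of $\cM^0$ is also good over $\cD_Y\boxtimes\cO_{B^0}$.
This proves the required inclusion over $B^0$.

\emph{Step 2: a bound at the boundary.}
There are a smooth dense open subset $j\colon Q\hookrightarrow Y\times B^0$ of the support of $\cM^0$ and a regular connection $\cL$ on $Q$ with $\cM^0\subset H^0j_+\cL$.
Apply Fact \ref{fact:toroidal} to the closure $\overline Q\subset Y\times B$, and replace $Q$ by $Q'\setminus\partial Q'$.
Let $\varpi\colon Q'\to Y$ be the projection.
The map $(\varpi,f)\colon Q'\to Y\times B'$ is proper.
Let $\cN'$ be the coherent $\cD_Y\boxtimes\cO_{B'}$-module generated by $\cN$ in $\cM^0\otimes_{\cO(B)}\kappa$.

By regularity, $\cL$ extends to a bundle $\overline\cL$ on $Q'$ with a logarithmic connection.
For $l\ge0$, form the relative logarithmic de Rham complex
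\[
\mathcal K_l=\Omega^\bullet_{Q'/B'}(\log)\otimes\overline\cL(l\,\partial Q')\otimes\varpi^*\cD_Y.
\]
Put $\cN_l=R^{\dim Q-d}(\varpi,f)_*\mathcal K_l$, and convert it into a left $\cD_Y\boxtimes\cO_{B'}$-module.
For the order filtration, $\gr\mathcal K_l$ is the Koszul complex on $Q'\times_YT^*Y$ of the section $(z,\eta)\mapsto\varpi^*\eta$ of $\Omega^1_{Q'/B'}(\log)$, with coefficients in a vector bundle.
Let $\Xi\subset T^*Y\times B'$ be the image of the zero locus of this section.
By properness and the spectral sequence of the filtration, $\cN_l$ is coherent and $\Ch(\cN_l)\subset\Xi$.

Over $\kappa$, the limit of the $\cN_l$ is $(H^0j_+\cL)\otimes\kappa$, by the de Rham description of the direct image.
So, locally on $B'$, a multiple of $\cN'$ by a non-zero function lies in the image of some $\cN_l$.
This multiple is isomorphic to $\cN'$.
Hence $\Ch(\cN')\subset\Xi$.

\emph{Step 3: $\dim\Xi\le m+d$, and the part of $\Xi$ over any proper closed subset of $B'$ has dimension $<m+d$.}
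At a point $(z,\eta)$ of the zero locus, $\varpi^*\eta=f^*\sigma$ for a unique logarithmic covector $\sigma$ at $f(z)$.
Stratify $Q'$ and $B'$ by their boundary divisors.
Work locally on a stratum of $Q'$, with equations $z_i=0$, which maps to the stratum $t_1=\dots=t_c=0$ of $B'$.
We have $f^*t_j=u_j\prod_iz_i^{a_{ij}}$ with units $u_j$, and $(a_{ij})\ne0$ if $c>0$.
Write $\sigma=\sum_{j\le c}\sigma_j\,d\log t_j+\sigma'$, where $\sigma'$ involves the other coordinates.
Since $\varpi^*\eta$ has no residues, $\sum_ja_{ij}\sigma_j=0$ for all $i$.
Thus, on the tangent space of the stratum,
\[
\varpi^*\eta=\sum_j\sigma_j\,d\log u_j+f^*\sigma'.
\]
Fix $f(z)$ and $\sigma_1,\dots,\sigma_c$.
On the resulting locus, the Liouville form of $T^*Y$ pulls back to the closed form $\sum_j\sigma_j\,d\log u_j$.
The image of this locus in $T^*Y$ is therefore isotropic, of dimension $\le m$.
For $c>0$, the fixed parameters range over a set of dimension at most $(d-c)+(c-1)=d-1$.
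For $c=0$, the only parameter is $f(z)$.
Step 3 follows.

\emph{Step 4: conclusion.}
Over an affine open subset of $B'$, a non-zero submodule of $\cN'$ remains non-zero over $\kappa$.
By Bernstein's inequality over $\kappa$, its characteristic variety has dimension $\ge m+d$.
Steps 2 and 3 give equality.
By Fact \ref{fact:Gabber}, every component of $\Ch(\cN')$ has dimension $m+d$.
By Step 3, it dominates $B'$.
Step 1 now gives $\Ch(\cN')\subset C\times B'$.

Finally, give $\cN\subset\Gamma(Y\times B',\cN')$ the filtration induced by a good filtration of $\cN'$.
Then $\gr\cN\subset\Gamma(Y\times B',\gr\cN')$.
Since $B'\to B$ is proper, the latter module is finitely generated over $\cO(T^*Y\times B)$.
It is killed by a power of the ideal of $C$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $V$ be an irreducible $(\tg,\tK)$-module.
Let $G$ be any connected algebraic subgroup of the adjoint group of $\tg$, not necessarily $\theta$-stable.
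Then $\AV(\cU(\g)v)\subset\overline{\res(\AV(V))}$ for all $v\in V$.
\end{theorem}

\begin{proof}
Put $C_0=\overline{\res(\AV(V))}$.
Let $\mathcal F$ be the flag variety of $\tg$ and $X\to\mathcal F$ the base affine space.
By \cite{BB}, $V=\Gamma(\mathcal F,\cM_0)$ for a simple $\tK$-equivariant twisted $\cD$-module $\cM_0=\cO_{\mathcal F}V$.
Its pullback $\cM_1$ is a simple $\cD_X$-module.
It is regular holonomic, because it is monodromic and $\tK$-equivariant and $\tK$ has finitely many orbits on $\mathcal F$.
A good filtration of $V$ generates a good filtration of $\cM_1$.
So the moment map sends $\Ch(\cM_1)$ into $\AV(V)$.

Let $\cM$ be the pullback of $\cM_1$ under the action map $G\times X\to X$.
It is again simple and regular holonomic.
The action map is equivariant when $G$ acts on the source by left translation on the first factor alone.
Trivialize $T^*G=G\times\g^*$ by the moment map of this translation.
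Then $\Ch(\cM)$ projects into $G\times C_0$.

Filter $\cN_0=\cO_{\mathcal F}\,\cU(\g)v\subset\cM_0$ by the sheaves $\cO_{\mathcal F}\,\cU_i(\g)v$.
The composite $a\colon G\times X\to\mathcal F$ is faithfully flat.
Hence $a^*\cN_0$ is a coherent $\cD_G\boxtimes\cO_X$-submodule of $\cM$, with associated graded module $a^*\gr\cN_0$.
By Proposition \ref{prop:relative}, a power of the ideal of $C_0$ in $S(\g)$ kills $\gr\cN_0$.

For the induced filtration, $\gr(\cU(\g)v)$ embeds in $\Gamma(\mathcal F,\gr\cN_0)$.
This $S(\g)$-module is finitely generated, as $\mathcal F$ is projective.
So the induced filtration is good, and $\AV(\cU(\g)v)\subset C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The first equality in 1 follows from Theorem \ref{thm:upper} and the opposite inclusion \cite[Proposition 4.25]{Ki}.
By \cite[Theorem 4.23]{Ki}, we have $\overline{\widetilde q(\AV(\cU(\g)v))}=q(\fa^*)$ and $\dim(\AV(\cU(\g)v)\GIT K)=r$.
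This gives the rest of 1.

For 2, put $I=\Ann_{\cU(\tg)}V$.
The Harish-Chandra bimodule $\cU(\tg)/I$ has finite length.
Let $V'$ be a simple sub-bimodule, and let $v_1,\dots,v_l$ generate it as a right module.
Since $I$ is prime, $V'$ is a faithful left $\cU(\tg)/I$-module.
So $\cU(\g)/(I\cap\cU(\g))$ embeds in $\bigoplus_i\cU(\g)v_i$.

Now $V'$ is an irreducible Harish-Chandra module for $\tg\oplus\tg$, and the first projection of $\AV(V')$ lies in $\overline{\mathbb O}$.
Theorem \ref{thm:upper} for the subalgebra $\g\oplus0$ gives
\[
\Var(\gr(I\cap\cU(\g)))\subset\overline{\res(\mathbb O)}.
\]
The opposite inclusion holds because $\gr(I\cap\cU(\g))\subset\gr I$.
By Theorem \ref{thm:A}, $V|_\g$ has a Cartan subalgebra.
Hence the image of the left-hand side under $\widetilde q$ has closure $q(\fc^*)$, by \cite[Proposition 4.33(1)]{Ki}.
\end{proof}

\begin{example}
Unlike part 2, part 1 of Theorem \ref{thm:D} does not extend to all irreducible $\tg$-modules.
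Let $\tg=\mathfrak{sl}_2$ with its standard basis $e,h,f$, and $\g=\CC h$.
An irreducible Whittaker module $V$ generated by a vector $v$ with $ev=v$ is free over $\CC[h]$, so its rank is one.
But $e$ and $h^2+4ef$ vanish on $\AV(V)$, so $\res(\AV(V))=\{0\}$.
\end{example}

\end{document}
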